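\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\irm}{\mathrm{i}}
\newcommand{\esp}{\mathrm{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{On the Gevrey well-posedness of weakly hyperbolic systems with coefficients depending on time and one space variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
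We prove that uniformly diagonalisable hyperbolic systems in one space variable, with coefficients smooth in $(t,x)$ and Gevrey in $x$, are well-posed in Gevrey classes of every order $s>1$. The general results known for such systems do not go beyond $s=2$. We obtain the same conclusion for pseudosymmetric systems, and for equations of any order whose roots satisfy the Colombini--Orr\`u condition. The three results follow from one pointwise criterion, which also gives an optimal Gevrey index when the Levi conditions are weakened.
\end{abstract}

\section{Introduction}

This paper is devoted to the Cauchy problem
\begin{equation}\label{CP}
\left\{
\begin{array}{ll}
Lu\equiv\partial_tu+A(t,x)\partial_xu+B(t,x)u=f(t,x),&\quad (t,x)\in[0,T]\times\R,\\
u(0,x)=u_0(x),&
\end{array}
\right.
\end{equation}
where $A=(a_{ij})$ and $B=(b_{ij})$ are complex $m\times m$ matrices, and to the Cauchy problem for the scalar equation
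\begin{equation}\label{SC}
\partial_t^mu+\sum_{j=1}^m a_j(t,x)\partial_t^{m-j}\partial_x^ju
+\sum_{k=1}^m\sum_{j=0}^{m-k}c_{k,j}(t,x)\partial_t^{m-k-j}\partial_x^ju=f(t,x).
\end{equation}
The coefficients are smooth in $(t,x)$ and Gevrey in $x$. Nothing is assumed about the set on which the characteristic roots meet, or about their order of contact. We treat three cases.

\medskip\noindent
\fbox{\bf Case 1} The matrix $A$ is \emph{uniformly diagonalisable}: at each $(t,x)$ there is a matrix $V$ such that $VAV^{-1}$ is real and diagonal and $\|V\|+\|V^{-1}\|\le C$, with $C$ independent of $(t,x)$. No regularity of $V$ is required.

\medskip\noindent
\fbox{\bf Case 2} The matrix $A$ is \emph{pseudosymmetric}: for all choices of the indices and all $\nu\ge1$,
\begin{equation}\label{PS}
a_{ij}a_{ji}\ge0,\qquad
a_{i_1i_2}a_{i_2i_3}\cdots a_{i_\nu i_1}=\overline{a_{i_2i_1}a_{i_3i_2}\cdots a_{i_1i_\nu}}.
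\end{equation}

\noindent
\fbox{\bf Case 3} The roots $\tau_1\le\dots\le\tau_m$ of $\tau^m+\sum_j a_j(t,x)\tau^{m-j}$ are real and satisfy the \emph{Colombini--Orr\`u condition}
\begin{equation}\label{CO}
\tau_i^2+\tau_j^2\le C(\tau_i-\tau_j)^2,\qquad i\ne j.
\end{equation}

We show that in each case the problem is well-posed in Gevrey classes of all orders. The lower order terms are arbitrary in Case 1 and satisfy Levi conditions in Cases 2 and 3. Let us begin by recalling the earlier results.

By the theorem of Bronshtein \cite{B2}, hyperbolic problems with characteristics of multiplicity at most $r$ are well-posed in Gevrey classes of order $s<r/(r-1)$. In Case 1, Kajitani \cite{Ka} obtained the range $s<2$ for all multiplicities; see also Colombini, Nishitani and Rauch \cite{CNR}. These results hold in all dimensions, and none of them goes beyond $s=2$.

Much more is known when the principal part depends only on $t$. Colombini, Jannelli and Spagnolo \cite{CJS} proved that $\partial_t^2-a(t)\partial_x^2$, with $a\ge0$ smooth, is well-posed in every Gevrey class. For $2\times2$ systems in Case 1 we refer to Tarama \cite{T} and to Colombini and Nishitani \cite{CN1}, and for analytic $A(t)$ of any size to D'Ancona and Spagnolo \cite{DS3}. Case 2 was introduced and studied for $A=A(t)$ in \cite{DS1}. Condition \eqref{CO} comes from \cite{CO}. Under this condition Kinoshita and Spagnolo \cite{KS} proved well-posedness in every Gevrey class for homogeneous equations with smooth time-dependent coefficients. Their theorem was extended to lower order terms by Garetto and Ruzhansky \cite{GR2} and to systems by Garetto and J\"ah \cite{GJ}.

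When the principal part depends only on $x$, there are results in $C^\infty$ by Nishitani and Spagnolo \cite{NS} for classes of analytic systems in Case 2, and by Spagnolo and Taglialatela \cite{ST1,ST2} in Case 3.

For principal parts depending on both variables, the results beyond $s=2$ of which we are aware need additional structure. Nishitani \cite{N1,N2} characterised $C^\infty$ well-posedness for second order equations and $2\times2$ systems with analytic coefficients. Other results require regular characteristic roots, see e.g.\ \cite{GS}. For $\partial_t^2-\partial_xa(t,x)\partial_x$, Colombini and Nishitani treated sums of powers of nonnegative functions in \cite{CN2}, and reached all Gevrey classes for products $a=a_1(t)a_2(x)$ in \cite{CN3}. As they point out in \cite{CN3}, the weight $\int_0^t|\partial_ta|/(a+\eps^2)\,dt$ of the time-dependent theory is in general too irregular in $x$ to serve as a symbol.

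Our proof avoids such a weight. At frequency $\lambda$, on a time interval of length $\lambda^{-\delta}$, we follow the solution in a finite sequence of ever thinner tubes around approximate characteristics. In a tube of width $\eps$ we diagonalise the system up to an error $O(\eps)$, and we do so only along the central curve. The central curves are integral curves of semialgebraic vector fields in the plane, so the number of oscillations along them is bounded by Khovanskii's version of Rolle's theorem \cite{Kh}. The outcome is that the solution grows at most by a power of $\lambda$ on each such interval. The three lines theorem then converts this into an estimate in Gevrey norms.

\section{Main results}

Let $s>1$. We denote by $\G^s$ the space of uniformly Gevrey functions, i.e.\ of those $f\in C^\infty(\R)$ for which $\sup_{k,x}h^{k}(k!)^{-s}|\partial^kf(x)|$ is finite for some $h>0$. By $C^j([0,T];\G^s)$ we mean the $C^j$ functions with values in one of the Banach spaces defined by these norms. In all the statements below we assume that
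\begin{equation}\label{coef}
\text{the coefficients lie in $C([0,T];\G^s)$ and have bounded derivatives of all orders in $(t,x)$.}
\end{equation}
We use the convention $1/0=+\infty$.

\begin{defn}\label{defQ}
Let $\sigma\ge0$. The operator $L$ satisfies condition $(Q_\sigma)$ if there are $C>0$ and an integer $K\ge0$ with the following property. For every $(t,x)\in[0,T]\times\R$ and $\eps\in(0,1]$ there exist $\Gamma=\diag(d_1,\dots,d_m)$ with $d_i>0$, an invertible matrix $V$ and a real diagonal matrix $H$ such that
\begin{itemize}
\item[(i)] $d_i/d_j\le C\eps^{-K}$ for all $i,j$, and $\|V\|+\|V^{-1}\|\le C$;
\item[(ii)] $\|V\Gamma A(t,x)\Gamma^{-1}V^{-1}-H\|\le C\eps$;
\item[(iii)] $\|\Gamma\,\partial_xA(t,x')\Gamma^{-1}\|\le C$ and $\|\Gamma B(t,x')\Gamma^{-1}\|\le C\eps^{-\sigma}$ for $|x'-x|\le\eps$.
\end{itemize}
\end{defn}

We write $N=V\Gamma$. Conditions (i) and (ii) say that $N^*N$ is a nearly diagonal quasi-symmetriser in the sense of \cite{DS2,KS}. We do not ask for any regularity of $\Gamma$, $V$, $H$ in $(t,x,\eps)$. The general result is the following.

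\begin{thm}\label{main}
Assume \eqref{coef} and $(Q_\sigma)$, and let
\[
1<s<1+\frac1\sigma .
\]
Then for all $u_0\in\G^s$ and $f\in C([0,T];\G^s)$ the problem \eqref{CP} has a solution $u\in C^1([0,T];\G^s)$. It is the only $C^1$ solution which is bounded together with its first derivatives.
\end{thm}

We now state its consequences in the three cases.

\begin{thm}\label{case1}
Assume \eqref{coef} and the conditions of Case 1. Then, for any $B$, the conclusion of Theorem \ref{main} holds for every $s>1$.
\end{thm}

\begin{rem}
In one space dimension this replaces the range $s<2$ of \cite{Ka} by $s<\infty$, for systems of any size.
\end{rem}

\begin{thm}\label{case2}
Assume \eqref{coef} and the conditions of Case 2, and let $|b_{ij}|\le C(|a_{ij}|+|\partial_xa_{ij}|)$ for $i\ne j$. Then the conclusion of Theorem \ref{main} holds for every $s>1$.
\end{thm}

In particular this applies to $\partial_t+A\partial_x$ and to $\partial_t+\partial_xA$ for every pseudosymmetric $A(t,x)$.

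In Case 3, let $\pi_j(t,x,\eps)$ be the product of the $j$ largest among the $m$ numbers $|\tau_i(t,x)|+\eps$, with $\pi_0=1$. Our Levi condition is
\begin{equation}\label{Levi}
|c_{k,j}(t,x)|\le C\eps^{-\sigma k}\pi_j(t,x,\eps)\qquad\text{for all }\eps\in(0,1].
\end{equation}

\begin{thm}\label{case3}
Assume \eqref{coef}, the conditions of Case 3 and \eqref{Levi}, and let $1<s<1+1/\sigma$. Then for $f\in C([0,T];\G^s)$ and Cauchy data in $\G^s$ the equation \eqref{SC} has exactly one solution $u\in C^m([0,T];\G^s)$. In particular, if $|c_{k,j}|\le C\pi_j(t,x,0)$, this holds for every $s>1$.
\end{thm}

\begin{rem}
Taking $c_{k,j}=0$, we see that the result of \cite{KS} for smooth coefficients remains true when the coefficients depend also on $x$. Theorem \ref{case3} also removes the product structure from the result of \cite{CN3} for smooth coefficients, since $|\partial_xa|\le C\sqrt a$ when $a\ge0$.
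\end{rem}

\begin{rem}\label{sharp}
The results are optimal in the following respects.

(a) The index $1+1/\sigma$ cannot be increased. For $0<j<m$, the equation $\partial_t^mu=(-\irm\partial_x)^ju$ satisfies \eqref{CO}, and \eqref{Levi} with $\sigma=j/(m-j)$. It has the solutions $\exp(\irm nx+n^{j/m}t)$, so it is ill-posed for $s>m/j=1+1/\sigma$. These values of $\sigma$ are dense in $(0,\infty)$.

(b) For $\sigma=0$ the Gevrey classes cannot be replaced by $C^\infty$, even for coefficients independent of $x$; see \cite{CS,T}.

(c) Theorem \ref{case3} has no analogue in two space variables. The operator $-D_0^2+2x_1D_0D_2+D_1^2+x_1^3D_2^2$ satisfies \eqref{CO} near the origin, as noted in \cite{ST2}, but its Cauchy problem is not locally solvable for $s>5$; see \cite{N3}.

We do not claim that $(Q_\sigma)$ is necessary for well-posedness.
\end{rem}

We close this section with some examples.

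\medskip\noindent
{\bf Example 1.} A real tridiagonal matrix with $a_{i,i+1}a_{i+1,i}\ge0$ is pseudosymmetric. Hence $\partial_t+A(t,x)\partial_x$ is well-posed for all $s>1$, although $A$ may have Jordan blocks of any size and its entries may change sign.

\medskip\noindent
{\bf Example 2.} Consider $\partial_t^3u-a(t,x)\partial_t\partial_x^2u+b(t,x)\partial_x^3u=f$, with $a\ge0$ and $27b^2\le ca^3$ for some $c<4$. Since $\sum\tau_i^2=2a$ and the discriminant is at least $(4-c)a^3$, condition \eqref{CO} holds. Theorem \ref{case3} gives well-posedness for all $s>1$.

\medskip\noindent
{\bf Example 3.} For $\partial_t^2u-a(t,x)\partial_x^2u+b(t,x)\partial_xu=f$, with $a\ge0$ and $|b|\le Ca^{\alpha}$, $0\le\alpha\le\frac12$, condition \eqref{Levi} holds with $\sigma=1-2\alpha$. We obtain the range $1<s<(2-2\alpha)/(1-2\alpha)$.

\section{Reduction to condition $(Q_\sigma)$ and preliminary analysis}

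We first deduce Theorems \ref{case1}, \ref{case2} and \ref{case3} from Theorem \ref{main}. In Case 1 condition $(Q_0)$ holds with $\Gamma=I$, which proves Theorem \ref{case1}.

\subsection{Reduction in Case 2}

The first lemma is a form of the diagonal quasi-symmetrisation of \cite{DS1}.

\begin{lem}\label{psym}
Let $A$ be a constant matrix satisfying \eqref{PS}, and let $\eps\in(0,1]$. There is $\Gamma=\diag(d_i)$ with $d_i>0$ and $d_i/d_j\le\eps^{1-m}$ such that the entries $\hat a_{ij}=d_ia_{ij}/d_j$ of $\Gamma A\Gamma^{-1}$ satisfy
$|\hat a_{ij}-\overline{\hat a_{ji}}|\le(1+2\|A\|)\eps$.
\end{lem}

\begin{proof}
Draw an arrow $i\to j$ when $a_{ij}\ne0$. Inside a strongly connected component every arrow lies on a cycle. By \eqref{PS}, the numbers $\overline{a_{ji}}/a_{ij}$ attached to these arrows are positive, and their product along any closed path is $1$. They are therefore of the form $d_i^2/d_j^2$, and this choice makes the block of the component Hermitian. The components form an acyclic graph. Multiplying the $d_i$ by a suitable constant on each component, we get $|\hat a_{ij}-\overline{\hat a_{ji}}|\le\eps$ for all $i,j$.

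Now list the $d_i$ in increasing order, and reduce to $1/\eps$ every ratio of consecutive terms which exceeds $1/\eps$. If a ratio $d_i/d_j>1$ is changed, then it is at least $1/\eps$ before and after the change. Hence $|\hat a_{ji}|\le\eps\|A\|$ before and after. It follows that $|\hat a_{ij}|\le\eps(1+\|A\|)$ before the change, and the change does not increase $|\hat a_{ij}|$.
\end{proof}

Fix $t$, $x$, $\eps$, put $E=[x-\eps,x+\eps]$, and denote $x$-derivatives by a prime. Choose $x_*\in E$ at distance at least $c_m\eps$ from all zeros of the nonzero Taylor polynomials of order $m-1$ of the $a_{ij}$ at $x$. Each of these polynomials is bounded on $E$ by a constant times its modulus at $x_*$. By Markov's inequality and Taylor's formula,
\begin{equation}\label{good}
|a_{ij}|+\eps|a_{ij}'|\le C(|a_{ij}(x_*)|+\eps^m)\quad\text{on }E.
\end{equation}
Let $\Gamma$ be given by Lemma \ref{psym} for $A(t,x_*)$.

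Fix $i\ne j$ and put $a=a_{ij}$, $b=a_{ji}$, $q=\sqrt{ab}$. Since $ab\ge0$ has bounded second derivative, Glaeser's inequality gives $|(ab)'|\le Cq$, and $q$ is Lipschitz. The numbers $a'b$ and $ab'$ are the roots of $z^2-(ab)'z+q^2a'b'$. Hence $|a'b|\le Cq$, and so
\begin{equation}\label{gl}
q|a'|\le C|a|.
\end{equation}
At $x_*$ we have $|\hat a_{ij}\hat a_{ji}|=q^2$, so Lemma \ref{psym} gives $|\hat a_{ij}(x_*)|\le q(x_*)+C\eps$. By \eqref{good},
\[
\frac{d_i}{d_j}\big(|a|+\eps|a'|\big)\le C(q(x_*)+\eps)\quad\text{on }E.
\]
Let $C_1$ be a large constant. If $q(x_*)\le C_1\eps$, this gives $d_i|a'|/d_j\le C$. Otherwise $q\ge q(x_*)/2$ on $E$, and the same bound follows from \eqref{gl}. In both cases $d_i|a|/d_j\le C$ as well. This proves (iii) of Definition \ref{defQ} with $\sigma=0$.

Finally, $\Gamma A(t,x)\Gamma^{-1}$ is within $C\eps$ of $\Gamma A(t,x_*)\Gamma^{-1}$, hence within $C\eps$ of a Hermitian matrix. Thus (ii) holds with a unitary $V$, and Theorem \ref{case2} follows.

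\subsection{Reduction in Case 3}

We keep all the lower order derivatives as unknowns, as in \cite{CK}. Put $U_{k,j}=\partial_t^{m-k-j}\partial_x^ju$ for $1\le k\le m$ and $0\le j\le m-k$. Then \eqref{SC} becomes
\begin{equation}\label{sys}
\begin{gathered}
\partial_tU_{1,0}+\sum_{j=1}^ma_j\partial_xU_{1,j-1}+\sum_{k,j}c_{k,j}U_{k,j}=f,\\
\partial_tU_{1,j}=\partial_xU_{1,j-1}\quad(j\ge1),\qquad \partial_tU_{k,j}=U_{k-1,j}\quad(k\ge2).
\end{gathered}
\end{equation}
Conversely, let $U$ solve \eqref{sys} with initial values computed from the Cauchy data. For $j\ge1$ the differences $Z_{k,j}=U_{k,j}-\partial_xU_{k+1,j-1}$ vanish at $t=0$, and satisfy $\partial_tZ_{1,j}=0$ and $\partial_tZ_{k,j}=Z_{k-1,j}$. So they vanish identically, and $u=U_{m,0}$ solves \eqref{SC}.

The principal matrix of \eqref{sys} is $(-S)\oplus0$, where $S$ is the companion matrix with first row $(-a_1,\dots,-a_m)$. Given $(t,x,\eps)$, let $\Gamma$ have the entries
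\[
d_{k,j}=\eps^{-\sigma(k-1)}\pi_j(t,x,\eps).
\]
By Bronshtein's theorem \cite{B1}, the ordered roots of a monic hyperbolic polynomial whose coefficients have bounded derivatives of all orders are Lipschitz, with a constant controlled by these bounds. Hence $\pi_j(t,x',\eps)\le C\pi_j(t,x,\eps)$ and $|\partial_xa_j(t,x')|\le C\pi_{j-1}(t,x,\eps)$ for $|x'-x|\le\eps$. Together with \eqref{Levi} this gives (iii).

To obtain (ii) we separate the roots and diagonalise, as in \cite{CK,GR1}. Let $\tau_i^\eps=\tau_i+i\eps$, $i=1,\dots,m$, and let $S^\eps$ be the companion matrix with these eigenvalues. The $j$-th entry of the first row of $S-S^\eps$ is $O(\eps\pi_{j-1})$. With $\Gamma_1=\diag(\pi_0,\dots,\pi_{m-1})$ we therefore have $\|\Gamma_1(S-S^\eps)\Gamma_1^{-1}\|\le C\eps$.

Define $W$ by $\prod_{l\ne i}(\tau-\tau_l^\eps)=\sum_{j=0}^{m-1}W_{ij}\tau^{m-1-j}$. Then $WS^\eps=\diag(\tau_i^\eps)W$ and $|W_{ij}|\le C\pi_j$. By \eqref{CO},
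\[
|\det W|=\prod_{i<l}|\tau_i^\eps-\tau_l^\eps|\ge c\prod_{i<l}\big(\max\{|\tau_i|,|\tau_l|\}+\eps\big)=c\prod_{j=0}^{m-1}\pi_j .
\]
So $V=(W\Gamma_1^{-1})\oplus I$ is bounded together with its inverse, and (i) and (ii) hold. Theorem \ref{case3} follows.

\subsection{Two preliminary lemmas}

In this subsection and in Section 4 all objects depend on a parameter $\lambda$, which runs through a sequence tending to infinity. Statements are meant for large $\lambda$, and constants do not depend on $\lambda$.

A function is \emph{negligible} on a set if the supremum of its modulus there is $O(\lambda^{-P})$ for every $P$. We write $F\lessapprox G$ if $F\le C_\theta\lambda^\theta G$ for every $\theta>0$. In estimates for derivatives, $C_\theta$ may depend on the order of differentiation, but exponents denoted by $M$ may not.

To prove negligibility, it suffices to find in every subsequence a further subsequence along which it holds. Bounded integers may therefore be treated as independent of $\lambda$. Also, a negligibility statement valid for every sequence of auxiliary parameters holds uniformly in them.

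\begin{lem}\label{interp}
Let $F$ be smooth on a rectangle with sides at least $1/\Omega_1$ and $1/\Omega_2$, and suppose that $|\partial^\alpha F|\lessapprox\lambda^M\Omega^\alpha$ for all $\alpha$. Then for all $\alpha$ and $P$,
\[
|\partial^\alpha F|\lessapprox\Omega^\alpha\big(\sup|F|+\lambda^{-P}\big).
\]
\end{lem}

\begin{proof}
On a subrectangle with sides $\lambda^{-\theta}/\Omega_i$, the function differs from its Taylor polynomial of degree $n$ at a given point by $O(\lambda^{M+1-n\theta})$. By the equivalence of norms on polynomials of degree $n\ge|\alpha|$, at that point
\[
|\partial^\alpha F|\le C\lambda^{\theta|\alpha|}\Omega^\alpha(\sup|F|+\lambda^{M+1-n\theta}).
\]
Take $\theta$ small and then $n$ large.
\end{proof}

We call a set \emph{tame} if it is a fibre of a semialgebraic set which does not depend on $\lambda$. A function is tame if its graph is. We use three standard facts, all valid in families (see \cite{vdD}): elimination of quantifiers, existence of semialgebraic sections of a projection, and cylindrical decomposition into finitely many $C^1$ cells on which a given semialgebraic function is $C^1$. Part (i) of the next lemma is an elementary case of the Rolle--Khovanskii argument \cite{Kh}.

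\begin{lem}\label{rolle}
Let $X:\R^2\to\R$ be tame. Let $\kappa'=X(t,\kappa)$ on a compact interval $I$, and let $X$ be smooth near the graph of $\kappa$.
\begin{itemize}
\item[(i)] If $E\subset\R^2$ is tame, then $\{t\in I:(t,\kappa(t))\in E\}$ has a bounded number of components.
\item[(ii)] Let $F:\R^2\to\R$ be tame and $\phi(t)=F(t,\kappa(t))$. There is a set $S\supset\partial I$ of bounded cardinality such that $\phi$ is $C^1$ and monotone on each component of $I\setminus S$, and
\[
|\phi'(t)|\le2\sup_I|\phi|\,/\dist(t,S).
\]
If $F>0$, the same holds for $\log\phi$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Remove a bounded number of points from the $t$-axis so that, over each remaining interval, $E$ is a union of graphs of boundedly many tame $C^1$ functions $\xi_i(t)$ and of bands between them. We may also arrange that each $\xi_i'-X(t,\xi_i)$ is everywhere positive, everywhere negative or identically zero there. In the first two cases $(\kappa-\xi_i)'$ has the same strict sign at all zeros of $\kappa-\xi_i$, so there is at most one zero. In the third case the zero set is closed, and it is open by uniqueness for the differential equation. This proves (i).

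(ii) Take a cell decomposition on whose cells $F$ is $C^1$. By (i), outside a bounded number of times each arc of the graph of $\kappa$ lies in one cell. This cell is either open or a graph $x=\xi(t)$. Accordingly $\phi'(t)=F_1(t,\kappa(t))$, where $F_1=\partial_tF+X\partial_xF$ or $F_1=\frac{d}{dt}F(t,\xi(t))$. The function $F_1$, extended by zero, is tame.

Repeat this for $F_1$ and apply (i) to the signs of the derivatives. We find $S$ such that $\phi$ and $\phi'$ are monotone on the components of $I\setminus S$. On one side of $t$, up to the end of its component, $\phi'$ then keeps its sign and has modulus at least $|\phi'(t)|$. The estimate follows. For $\log\phi$ use $F_1/F$ in place of $F_1$.
\end{proof}

\section{Propagation on short time intervals}

Assume $(Q_\sigma)$. We fix $\delta\in(0,1)$ with $\delta\ge\sigma/(1+\sigma)$ and put
\[
\gamma=\frac\delta4,\qquad\beta=\frac{\gamma}{4m^2+4}.
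\]
We also fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The main step in the proof of Theorem \ref{main} is the following.

\begin{prop}\label{short}
Let $I_0\subset[0,T]$ be a closed interval with left endpoint $t_0$ and $\lambda^{-2}\le|I_0|\le\lambda^{-\delta}$. Let $u$ be smooth on $I_0\times\R$, with
\begin{equation}\label{band}
|\partial_t^j(\partial_x-\irm\lambda)^ku|\le C_{j,k}\,\lambda^{j+(1-\gamma)k}\qquad\text{for all }j,k.
\end{equation}
If $Lu$ and $u(t_0,\cdot)$ are negligible, then so is $u$.
\end{prop}

\subsection{The inductive statement}

It is enough to prove that $u$ is negligible on $I_0\times\{x_0\}$, for an arbitrary $x_0$ depending on $\lambda$. Put
\[
R_n=\lambda^{\delta-1+n\beta},
\]
and let $n_*$ be the least $n\ge0$ with $R_n\ge\lambda^{3\beta-\delta}$. The sides of the rectangle $\mathcal Q=I_0\times\{|x-x_0|\le R_{n_*}\}$ are bounded by a negative power of $\lambda$. So the Taylor polynomials $\tilde A,\tilde B$ of $A,B$ at $(t_0,x_0)$, of a sufficiently large fixed degree, satisfy
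\[
\|A-\tilde A\|+\|\partial_x(A-\tilde A)\|+\|B-\tilde B\|\le\lambda^{-K-2}\qquad(t\in I_0,\ |x-x_0|\le2R_{n_*}).
\]
For $(t,x)\in\mathcal Q$ and $\eps=R_n$, $n\le n_*$, the inequalities of Definition \ref{defQ} therefore pass from $(A,B)$ to $(\tilde A,\tilde B)$ and back, with a change of $C$.

For $(\tilde A,\tilde B)$ these inequalities are semialgebraic in $t,x,\Gamma,V,H$ and in the following parameters: $\eps$, $\eps^{-\sigma}$ and the coefficients of $\tilde A,\tilde B$. We can thus choose $\Gamma,V,H$, for each $\eps=R_n$, to be \emph{tame} functions of $(t,x)$ which work on $\mathcal Q$ for both pairs. We normalise them so that $\max d_i=1$ and the entries $h_1\le\dots\le h_m$ of $H$ are ordered. By (ii) the $h_j$ are bounded. Outside $\mathcal Q$ we set $\Gamma=V=I$ and $H=0$.

List the real parts of the eigenvalues of $\tilde A(t,x)$ in increasing order. For a nonempty $J\subset\{1,\dots,m\}$, let $X_J(t,x)$ be the mean of those with index in $J$, and let $X_\emptyset=0$. These functions are tame, and bounded on $\mathcal Q$. We call a curve $\kappa$ on an interval $I$ \emph{admissible} if $\kappa'=X_J(t,\kappa)$ for some $J$, the function $X_J$ is smooth near the graph of $\kappa$, and
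\begin{equation}\label{adm}
|\kappa^{(j)}|\lessapprox(\lambda^\gamma/|I|)^j\qquad\text{for all }j\ge1.
\end{equation}
We prove the following statement by induction on $n=0,\dots,n_*$.

\medskip\noindent
$(P_n)$ \emph{Let $I\subset I_0$ be a closed interval with $|I|\ge\lambda^{-2}/2$. Let $\kappa$ be admissible on $I$, and let the tube $\mathcal T=\{t\in I,\ |x-\kappa(t)|<R_n\}$ lie in $\mathcal Q$. Suppose that on $\mathcal T$
\begin{equation}\label{slow}
|(\partial_t+\kappa'\partial_x)^j(\partial_x-\irm\lambda)^ku|\lessapprox\lambda^M\Big(\frac{\lambda^{1-3\beta}R_n}{|I|}\Big)^j\lambda^{(1-\gamma)k}
\end{equation}
for some $M$ and all $j,k$. If $Lu$ is negligible on $\mathcal T$, and $u$ is negligible on $\mathcal T\cap\{t=\min I\}$, then $u$ is negligible on $\{t\in I,\ |x-\kappa(t)|\le cR_n\}$ for every fixed $c<1$.}

\medskip
Proposition \ref{short} is $(P_{n_*})$ with $I=I_0$ and $\kappa\equiv x_0$. Indeed, \eqref{band} implies \eqref{slow} by the choice of $n_*$.

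\subsection{Subdivision and rescaling}

Assume the hypotheses of $(P_n)$, and write $R=R_n$ and $\Lambda=\lambda R$. We say that $u$ is \emph{small up to time $p$} if the conclusion of $(P_n)$ holds for $t\le p$.

If $u$ is small up to time $p$, then it is small up to time $p+4\lambda^{-2}$. To see this, note that by Lemma \ref{interp}, applied in the variable $x$, all $x$-derivatives of $Lu$ and of $u(p,\cdot)$ are negligible in every smaller tube. In the time considered $\kappa$ moves by $O(\lambda^{-2})=o(R)$. Now iterate $k$ times the identity
\[
u(t,x)=u(p,x)+\int_p^t(Lu-A\partial_xu-Bu)(t',x)\,dt'.
\]
This gives negligible terms and a remainder $O(\lambda^{-2k}\lambda^{M+k+1})$, and $k$ is arbitrary.

From now on $\Gamma,V,H,N$ are taken for $\eps=R$ and evaluated at $(t,\kappa(t))$. Apply Lemma \ref{rolle} to the $h_j$, to the real and imaginary parts of the entries of $V$, and to the logarithms of
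\begin{equation}\label{pos}
d_i,\qquad\lambda^{-2}+|h_j-\kappa'|,\qquad\lambda^{-2}+|h_i-h_j|.
\end{equation}
These logarithms are $O(\log\lambda)$. Let $S$ be the union of the resulting sets. By monotonicity, after adding a bounded number of points to $S$, each function in \eqref{pos} varies by at most a factor $\lambda^\beta$ on each component of $I\setminus S$.

Take a component of length greater than $4\lambda^{-2}$ and remove an interval of length $\lambda^{-2}$ at each end. Divide the rest, using the midpoint as one of the division points, into a bounded number of intervals $[p,q]$ on which $\dist(t,S)$ varies by at most a factor $\lambda^{\beta/2}$. In view of the preceding observation, $(P_n)$ reduces to the following claim:
\begin{equation}\label{step}
\text{for each such $[p,q]$, if $u$ is small up to time $p$, then it is small up to time $q$.}
\end{equation}

Put $\ell_0=\frac14\dist([p,q],S)$, $\ell=q-p+6\ell_0$ and $\eta=\ell_0/\ell$. Then
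\begin{equation}\label{sizes}
\lambda^{-\beta}\le\eta\le\tfrac16,\qquad\tfrac32\lambda^{-2}\le\ell\le|I|\le\lambda^{-4\gamma},\qquad\Lambda\ge\lambda^{4\gamma}.
\end{equation}
Introduce coordinates $(r,y)\in[0,1]\times(-1,1)$ by
\[
t=p-3\ell_0+\ell r,\qquad x=\kappa(t)+Ry.
\]
The times $p$ and $q$ correspond to $r=3\eta$ and $r=1-3\eta$, and $\dist(t,S)\ge\eta\ell$ for all $r\in[0,1]$. We have
\[
\cL:=\ell L=\partial_r+\cA\partial_y+\cB,\qquad\cA=\frac\ell R(A-\kappa'),\quad\cB=\ell B.
\]
Define $\tilde\cA$ in the same way from $\tilde A$, and put $\nu_j(r)=\frac\ell R(h_j-\kappa')$. Since $\delta\ge\sigma/(1+\sigma)$, we have $R^{-\sigma}\le\Lambda$. Hence $(Q_\sigma)$ gives
\begin{equation}\label{diag}
N\cA N^{-1}=\diag(\nu_j)+O(\ell),\quad N\tilde\cA N^{-1}=\diag(\nu_j)+O(\ell),\quad N\cB N^{-1}=O(\ell\Lambda).
\end{equation}
Denote $r$-derivatives by a dot. Lemma \ref{rolle} gives
\begin{equation}\label{var}
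\|\dot V\|+\frac{|\dot d_i|}{d_i}+\frac{|\dot\nu_j|}{1+|\nu_j|}\le\lambda^{2\beta},\qquad\int_0^1\|\dot NN^{-1}\|\,dr\le C\log\lambda,
\end{equation}
where the second bound comes from monotonicity. From \eqref{slow},
\begin{equation}\label{slow2}
|\partial_r^j(\partial_y-\irm\Lambda)^ku|\lessapprox\lambda^M(\Lambda\lambda^{-3\beta})^j(\Lambda\lambda^{-\gamma})^k.
\end{equation}

A \emph{window} is a closed square of side $\lambda^{-\gamma}$ in $[0,1]\times(-1,1)$. A function of $(r,y)$ is \emph{regular} if $|\partial^\alpha F|\lessapprox\lambda^{M+\gamma|\alpha|}$ for some $M$ and all $\alpha$. By \eqref{adm}, the matrices $\cA$, $\tilde\cA$ and $\cB$ are regular.

\subsection{Estimate in the thinnest tubes}

We prove \eqref{step} for $n=0$. In this case $\ell\Lambda\le1$. If the claim fails, there are $c<1$ and $P$ such that, along a subsequence, $|u(r_0,y_0)|\ge\lambda^{-P}$ at a point with $r_0\le1-3\eta$ and $|y_0|\le c$.

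Fix $c<c'<c''<1$. Let $\vartheta_1(r)$ be smooth and nondecreasing, equal to $0$ for $r\le1-3\eta$ and to $1$ for $r\ge1-2\eta$, with $\dot\vartheta_1\le C\lambda^\beta$. Let $\vartheta_2(y)\ge0$ be a fixed smooth function, equal to $0$ for $|y|\le c$ and to $1$ for $|y|\ge c'$. For a large constant $E$ put
\[
\Theta=E\log\lambda\,(r+2\vartheta_1+2\vartheta_2)+m\int_0^r\|\dot NN^{-1}\|\,dr',\qquad w=Nu.
\]
We maximise $\esp^{-\Theta}|w_j|$ over $j$ and over $[0,1]\times[-c'',c'']$.

Evaluating at $(r_0,y_0)$ and using \eqref{var}, we see that the maximum is at least $\lambda^{-E-C_1}$, with $C_1$ independent of $E$. Where $r\ge1-2\eta$ or $|y|\ge c'$, the function is at most $\lambda^{M+1-2E}$. Where $r\le3\eta$, it is negligible. So for $E$ large the maximum is attained, for some $j$, at a point $(r_*,y_*)$ with $3\eta<r_*<1-2\eta$ and $|y_*|<c'$. Moreover $w_*:=|w_j(r_*,y_*)|\ge\lambda^{-E-C_1}$.

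On the window centred at this point, $\Theta$ varies by $o(1)$ and $N(r_*)N(r)^{-1}$ is bounded, by \eqref{var}. Thus $|N(r_*)u|\le Cw_*$ there. By \eqref{slow2} and Lemma \ref{interp}, applied to $\esp^{-\irm\Lambda y}N(r_*)u$,
\[
|N\partial_ru|+|(\partial_y-\irm\Lambda)w|=o(\Lambda)\,w_*\quad\text{at }(r_*,y_*).
\]
In particular $|\partial_yw_j|\ge\Lambda w_*/2$. Since $\cL u$ is negligible, \eqref{diag} gives at the same point
\[
(N\partial_ru)_j+\nu_j\partial_yw_j=O(\ell\Lambda)\,w_*=O(w_*).
\]
It follows that $\nu_j(r_*)=o(1)$. Since $\partial_rw=N\partial_ru+\dot NN^{-1}w$, it also follows that
\[
(\partial_r+\nu_j\partial_y)\log|w_j|\le C+m\|\dot NN^{-1}\|.
\]
But the gradient of $\log|w_j|-\Theta$ vanishes at $(r_*,y_*)$, and there
\[
(\partial_r+\nu_j\partial_y)\Theta\ge(1-o(1))E\log\lambda+m\|\dot NN^{-1}\|.
\]
This contradiction proves $(P_0)$.

\subsection{Estimate away from the characteristic speeds}

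Let now $n\ge1$. Put $\iota=\ell\lambda^{-2}/R\le\lambda^{-1}$. By the choice of $S$,
\begin{equation}\label{ratio}
\text{$|\nu_j|+\iota$ and $|\nu_i-\nu_j|+\iota$ vary by at most a factor $\lambda^\beta$ on $[0,1]$.}
\end{equation}
For $g=\lambda^{-4k\beta}$, $k=1,\dots,m^2$, the intervals $(g\lambda^{-2\beta},g\lambda^{2\beta}]$ are disjoint. One of them contains none of the numbers $\sup_r|\nu_i-\nu_j|+\iota$, $i<j$. We fix the corresponding $g$, so that
\[
\lambda^{4\beta-\gamma}\le g\le\lambda^{-4\beta}.
\]
For each pair $i,j$ we then have, on the whole of $[0,1]$,
\begin{equation}\label{clus}
\text{either}\quad|\nu_i-\nu_j|\le g\lambda^{-2\beta}\quad\text{or}\quad|\nu_i-\nu_j|\ge\tfrac12g\lambda^\beta.
\end{equation}
The first alternative is an equivalence relation. We call its classes \emph{clusters}.

\begin{lem}\label{ell}
Let $W$ be a window and $(r_0,y_0)\in W$. Let $\psi(r)$ be a regular complex function on $W$ such that
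\[
|\psi|\le1,\qquad|\psi(r)-\psi(r_0)|\le Cg\lambda^{-2\beta},\qquad|\psi(r_0)-\nu_j(r_0)|\ge g\lambda^{-\beta}\ \text{ for all }j.
\]
\begin{itemize}
\item[(i)] The matrices $(\cA-\psi)^{-1}$ and $(\tilde\cA-\psi)^{-1}$ exist and are regular on $W$.
\item[(ii)] Suppose that $\psi$ is real, and let $\Psi$ be a real primitive of $\psi$. If $\varphi$ is regular and supported in $W$, and $|\xi-\Lambda|\le\Lambda/2$, then $\iint\varphi\,\esp^{-\irm\xi(y-\Psi(r))}u\,dr\,dy$ is negligible.
\end{itemize}
\end{lem}

\begin{proof}
Put $\Gamma_0=\Gamma(r_0)$, $\cA_0=\Gamma_0\cA\Gamma_0^{-1}$ and $\cB_0=\Gamma_0\cB\Gamma_0^{-1}$. By \eqref{var}, the matrix $N\Gamma_0^{-1}$ and its inverse are bounded on $W$, and
\[
|\nu_j(r)-\nu_j(r_0)|\le Cg\lambda^{-2\beta}(1+|\nu_j(r_0)|).
\]
Hence $\nu_j(r)-\psi(r)=(1+o(1))(\nu_j(r_0)-\psi(r_0))$ on $W$. As $\ell=o(g\lambda^{-\beta})$, \eqref{diag} gives
\[
N(\cA-\psi)N^{-1}=\diag(\nu_j-\psi)\,(I+o(1)).
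\]
So $G=(\cA_0-\psi)^{-1}$ exists and $\|G\|\le\lambda^\gamma$. Moreover $|\det(\cA_0-\psi)|$ is comparable on $W$ to a constant $\Delta\ge\lambda^{-m\gamma}$.

The determinant and the adjugate of $\cA_0-\psi$ are regular, and are bounded by $C\Delta$ and $C\Delta\lambda^\gamma$ respectively. Applying Lemma \ref{interp} to both, and to $\cB_0$, we obtain
\begin{equation}\label{res}
\|\partial^\alpha G\|\lessapprox\lambda^{\gamma+\gamma|\alpha|},\qquad\|\partial^\alpha\cB_0\|\lessapprox\ell\Lambda\,\lambda^{\gamma|\alpha|}.
\end{equation}
The same argument applies to $\tilde\cA$. This proves (i).

For (ii), let $\varphi$ be matrix valued and put $\mathcal I(\varphi)=\iint\esp^{-\irm\xi(y-\Psi)}\varphi\,\Gamma_0u\,dr\,dy$. Multiply the negligible function $\Gamma_0\cL u$ on the left by $(\irm\xi)^{-1}\esp^{-\irm\xi(y-\Psi)}\varphi G$ and integrate by parts. Using $G\cA_0=I+\psi G$, we find that $\mathcal I(\varphi)-\mathcal I(\mathcal K\varphi)$ is negligible, where
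\[
\mathcal K\varphi=\frac1{\irm\xi}\Big(\partial_r(\varphi G)+\partial_y(\varphi+\psi\varphi G)-\varphi G\cB_0\Big).
\]
By \eqref{res} and \eqref{sizes}, if $\varphi$ is regular with exponent $M$, then $\mathcal K\varphi$ is regular with exponent $M-2\gamma$. Iterating, we conclude that $\mathcal I(\varphi)$ is negligible. Since $\|\Gamma_0^{-1}\|\le C\lambda^K$, this gives (ii).
\end{proof}

\subsection{Passage to a thinner tube}

Assume $(P_{n-1})$, and let $u$ be small up to time $p$. Fix $c<1$ and a point $(r_0,y_0)$ with $3\eta\le r_0\le1-3\eta$ and $|y_0|\le c$. To prove \eqref{step} we must show that $u(r_0,y_0)$ is negligible.

Let $\varphi$ be a real function supported in the window $W$ centred at this point, with $\varphi(r_0,y_0)=1$ and $|\partial^\alpha\varphi|\le C_\alpha\lambda^{\gamma|\alpha|}$. The function $\varphi u$ satisfies \eqref{slow2}. Hence the integral of $|\widehat{\varphi u}(\omega,\xi)|$ outside the rectangle
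\[
|\omega|\le\Lambda\lambda^{-2\beta},\qquad|\xi-\Lambda|\le\Lambda/2
\]
is negligible. By Fourier inversion, it suffices to show that $\widehat{\varphi u}(\omega_0,\xi_0)$ is negligible for every $(\omega_0,\xi_0)$ in this rectangle.

Put $\zeta=-\omega_0/\xi_0$, so that $|\zeta|\le2\lambda^{-2\beta}$. If $|\zeta-\nu_j(r_0)|\ge g\lambda^{-\beta}$ for all $j$, we apply Lemma \ref{ell}(ii) with $\psi=\zeta$. So we may assume that
\begin{equation}\label{near}
|\zeta-\nu_j(r_0)|<g\lambda^{-\beta}
\end{equation}
for some $j$. By \eqref{ratio}, $|\nu_j|\le3\lambda^{-\beta}$ on $[0,1]$. Let $J$ be the cluster of $j$.

\medskip\noindent
\emph{Step 1: the new curve.} Put $\mu(r,y)=\frac\ell R(X_J-\kappa')$. By \eqref{diag} and Gershgorin's theorem, the eigenvalues of $\tilde\cA$ can be matched with the $\nu_i$ up to $O(\ell)$. In view of \eqref{clus}, on any window containing a point with time $r_1$,
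\[
\mu=\frac1{|J|}\operatorname{Re}\frac1{2\pi\irm}\oint_{|\tau-\nu_j(r_1)|=g}\tau\operatorname{tr}(\tau-\tilde\cA)^{-1}d\tau,\qquad|\mu-\nu_j|\le Cg\lambda^{-2\beta}.
\]
By Lemma \ref{ell}(i), $\mu$ is regular. As it is bounded, Lemma \ref{interp} gives $|\partial^\alpha\mu|\lessapprox\lambda^{\gamma|\alpha|}$.

Let $Y$ solve $\dot Y=\mu(r,Y)$, $Y(r_0)=y_0$. It exists on $[0,1]$, and
\begin{equation}\label{Y}
|Y-y_0|\le4\lambda^{-\beta},\qquad|\dot Y-\nu_j|\le Cg\lambda^{-2\beta},\qquad|Y^{(k)}|\lessapprox\lambda^{\gamma(k-1)}\quad(k\ge1).
\end{equation}
The last bound follows by differentiating the equation. The curve $\kappa_1=\kappa+RY$ satisfies $\kappa_1'=X_J(t,\kappa_1)$. It is admissible on the interval $I_1$ given by $2\eta\le r\le1-2\eta$, and $\lambda^{-2}/2\le|I_1|\le\ell$.

\medskip\noindent
\emph{Step 2: a frequency cut-off along the curve.} We use the coordinates $(r,z)$ with $z=y-Y(r)$, in which $\cL=\partial_r+(\cA-\dot Y)\partial_z+\cB$. The tube of width $R_{n-1}$ around $\kappa_1$ is
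\[
\mathcal T_1=\{2\eta\le r\le1-2\eta,\ |z|<\lambda^{-\beta}\}\subset\mathcal T.
\]
Let $\chi_1\in C_c^\infty(\eta/2,1-\eta/2)$ be equal to $1$ on $[\eta,1-\eta]$, with $|\chi_1^{(k)}|\le C_k\eta^{-k}$. With $D_r=-\irm\partial_r$, put
\[
u_1=\chi_1(r)\,\chi\Big(\frac{4z}{1-c}\Big)\,u,\qquad\mathcal F=\chi\Big(\frac{D_r}{\Lambda g}\Big),\qquad v=\mathcal Fu_1.
\]
We check the hypotheses of $(P_{n-1})$ for $v$ on $\mathcal T_1$.

The operator $\mathcal F$ is convolution in $r$ with $k(r)=\Lambda g\,\check\chi(\Lambda gr)$. By \eqref{slow2},
\[
|\partial_r^i(\partial_z-\irm\Lambda)^lv|\lessapprox\lambda^M(\Lambda g)^i(\Lambda\lambda^{-\gamma})^l.
\]
Since $g\le\lambda^{-4\beta}$, we have $\Lambda g/\ell\le\lambda^{1-3\beta}R_{n-1}/|I_1|$. So \eqref{slow} holds for $v$, $\kappa_1$ and $n-1$.

As $\Lambda g\eta\ge\lambda^\gamma$, the kernel $k$ is negligible for $|r|\ge\eta$. Since $u_1$ is negligible for $r\le3\eta$, the function $v$ is negligible at $r=2\eta$.

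\medskip\noindent
\emph{Step 3: $Lv$ is negligible on $\mathcal T_1$.} Write $\cL v=\mathcal F\cL u_1+[\cL,\mathcal F]u_1$. For $|z|<\lambda^{-\beta}$ we have $\cL u_1=\chi_1\cL u+\dot\chi_1u$. The support of $\dot\chi_1$ is at distance at least $\eta$ from $[2\eta,1-2\eta]$. Hence $\mathcal F\cL u_1$ is negligible on $\mathcal T_1$.

To treat the commutator, we first show that
\begin{equation}\label{gap}
\chi^{(i)}\Big(\frac{D_r}{\Lambda g}\Big)\partial_z^lu_1\ \text{ is negligible for }i\ge1,\ l=0,1.
\end{equation}
Consider the Fourier transform $\hat u_1(\omega,\xi)$ with respect to $(r,z)$, for $\Lambda g\le|\omega|\le2\Lambda g$. The region $|\xi-\Lambda|\ge\Lambda/2$ gives a negligible contribution, by \eqref{slow2} and integration by parts in $z$. For $|\xi-\Lambda|\le\Lambda/2$, the phase is $\omega r+\xi z=\xi(y-\Psi(r))$, where
\[
\psi=\dot\Psi=\dot Y-\omega/\xi,\qquad\tfrac23g\le|\omega/\xi|\le4g.
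\]
By \eqref{clus} and \eqref{Y}, $|\psi-\nu_i|\ge g/2$ for all $i$. By \eqref{var} and \eqref{Y}, $\psi$ varies by $O(g\lambda^{-2\beta})$ on each window. We split the cut-off defining $u_1$ into $O(\lambda^{2\gamma})$ regular functions supported in windows, and apply Lemma \ref{ell}(ii) to each. Thus $\hat u_1(\omega,\xi)$ is negligible, and \eqref{gap} follows.

Now $[\cL,\mathcal F]u_1$ is the sum of two terms
\[
\int k(r-r')\big(b(r,z)-b(r',z)\big)\partial_z^lu_1(r',z)\,dr',\qquad l=0,1,
\]
with $b$ regular. Expand $b(r',z)$ at $r$ by Taylor's formula, with remainder of order $P$. The term of order $i\ge1$ is a polynomially bounded matrix times the function in \eqref{gap}. The remainder is $\lessapprox\lambda^{M'}(\lambda^\gamma/\Lambda g)^P\le\lambda^{M'-2\gamma P}$, with $M'$ independent of $P$. So the commutator is negligible.

By $(P_{n-1})$, the function $v$ is negligible for $2\eta\le r\le1-2\eta$ and $|z|\le\lambda^{-\beta}/2$. This set contains $W$.

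\medskip\noindent
\emph{Step 4: return to $u$.} Let $\Phi=\varphi\,\esp^{\irm(\omega_0r+\xi_0y)}$. In the coordinates $(r,z)$, the $r$-derivative of the phase is $\xi_0(\dot Y-\zeta)$. By \eqref{var}, \eqref{near} and \eqref{Y}, we have $|\dot Y-\zeta|\le Cg\lambda^{-\beta}$ on $W$. Lemma \ref{interp} gives $|\partial_r^i(\dot Y-\zeta)|\lessapprox g\lambda^{-\beta+\gamma i}$ there. Since $\lambda^\gamma\le\Lambda g\lambda^{-\beta}$, it follows that $|\partial_r^P\Phi|\lessapprox(\Lambda g\lambda^{-\beta})^P$. Therefore
\[
\|(1-\mathcal F)\Phi\|_{L^2}\le(\Lambda g)^{-P}\|\partial_r^P\Phi\|_{L^2}\lessapprox\lambda^{-\beta P}
\]
for every $P$. As $u=u_1$ on $W$, we conclude that
\[
\widehat{\varphi u}(\omega_0,\xi_0)=\iint u_1\overline\Phi=\iint v\,\overline\Phi+\iint u_1\overline{(1-\mathcal F)\Phi}
\]
is negligible. This proves \eqref{step}, hence $(P_n)$, and completes the proof of Proposition \ref{short}.

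\section{Proof of Theorem \ref{main}}

Since $s<1+1/\sigma$, we can choose $\delta$ with $\sigma/(1+\sigma)<\delta<1/s$. Let $\gamma$ and $\chi$ be as in Section 4, and fix
\[
0<\theta<\min\Big\{\frac{\gamma}{K+2},\,1-\frac1s\Big\}.
\]
Take $\phi\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\phi(\xi-k)=1$, and put $\Pi_k=\phi(D_x-k)$, where $D_x=-\irm\partial_x$. For $0<\rho\le1$ let
\[
\|w\|_\rho=\sum_{k\in\Z}\esp^{\rho|k|^{1/s}}\|\Pi_kw\|_{L^\infty}.
\]
By Bernstein's inequalities, these norms define the space $\G^s$. Since $|k|^{1/s}$ is subadditive, $\|ww'\|_\rho\le C\|w\|_\rho\|w'\|_\rho$. If $w$ is bounded and holomorphic in a strip of half-width $\eps\le1$, shifting the contour gives
\begin{equation}\label{strip}
\|\Pi_kw\|_{L^\infty}\le C\esp^{-\eps|k|}\sup_{|\operatorname{Im}x|\le\eps}|w(x)|.
\end{equation}

\subsection{Estimate for a single frequency block}

Let $\lambda$ be a large integer and $\eps_1=\lambda^{-\theta}$. We regularise the coefficients by setting $A_\lambda=\chi(\eps_1D_x)A$ and $B_\lambda=\chi(\eps_1D_x)B$. These are entire in $x$, and each of their derivatives is bounded for $|\operatorname{Im}x|\le\eps_1$, uniformly in $\lambda$. For real $x$, the differences $A-A_\lambda$ and $B-B_\lambda$ are negligible with all their derivatives.

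Put $\chi_\lambda=\chi(\lambda^{\gamma-1}D_x)$. Let $t_0\in[0,T]$, and let $v_0$ have spectrum in $[-1,1]$, with $\|v_0\|_{L^\infty}\le1$. On $I_0=[t_0,\min\{T,t_0+\lambda^{-\delta}\}]$ we solve
\begin{equation}\label{ode}
\partial_tv+\irm\lambda A_\lambda v+A_\lambda\partial_x\chi_\lambda v+B_\lambda v=0,\qquad v(t_0)=v_0.
\end{equation}
The operator $\partial_x\chi_\lambda$ is convolution with a kernel of $L^1$ norm $C\lambda^{1-\gamma}$. So \eqref{ode} is a linear ordinary differential equation in the Banach space of bounded continuous functions on the strip $|\operatorname{Im}x|\le\eps_1$ which are holomorphic inside. For $u=\esp^{\irm\lambda x}v$ we have
\begin{equation}\label{err}
Lu=(A-A_\lambda)\partial_xu+(B-B_\lambda)u+\esp^{\irm\lambda x}A_\lambda\partial_x(1-\chi_\lambda)v.
\end{equation}

\begin{prop}\label{block}
There are $M$, $C_0$ and $\lambda_0$, independent of $t_0$ and $v_0$, such that for $\lambda\ge\lambda_0$, $t\in I_0$ and $0\le\eps\le\eps_1$,
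\begin{equation}\label{three}
\sup_{|\operatorname{Im}x|\le\eps}|v(t,x)|\le\lambda^M\exp\big(C_0\lambda\eps(t-t_0)\big).
\end{equation}
\end{prop}

\begin{proof}
By the three lines theorem it is enough to treat $\eps=\eps_1$ and $\eps=0$.

\emph{The case $\eps=\eps_1$.} Take $N$ and $H$ from $(Q_\sigma)$ at a point $(t_1,x_1)$, with $\eps=\eps_1$. On the complex disc $|x-x_1|\le\eps_1$, the matrix $N\partial_xA_\lambda(t_1,x)N^{-1}$ differs by $O(\eps_1)$ from a polynomial of degree $K$. By (iii) it is bounded on the real diameter of the disc, and hence it is bounded on the whole disc. Therefore
\[
\|NA_\lambda(t,x)N^{-1}-H\|\le C\eps_1\qquad\text{for }|x-x_1|\le\eps_1,\ |t-t_1|\le\eps_1^{K+1}.
\]
Thus, for fixed $x$ in the strip, the propagator of $\partial_t+\irm\lambda A_\lambda(t,x)$ from $t'$ to $t$ is bounded by
\[
C\eps_1^{-K}\exp(C\lambda\eps_1(t-t'))
\]
when $0\le t-t'\le\eps_1^{K+1}$. Since $C\eps_1^{-K}\le\exp(\lambda\eps_1^{K+2})$, composition gives a bound of the same form for all $t\ge t'$. The remaining terms in \eqref{ode} have operator norm $O(\lambda^{1-\gamma})$, and $\lambda^{1-\gamma}\eps_1^{-K}\le\lambda\eps_1$. Duhamel's formula and Gronwall's lemma now give \eqref{three} for $\eps=\eps_1$.

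Since $\lambda^{1-\delta}=o(\lambda^{1-\gamma})$, this bound and \eqref{strip} imply
\begin{equation}\label{tail}
\|\Pi_kv(t)\|_{L^\infty}\le\esp^{-\eps_1|k|/2}\qquad\text{for }|k|\ge\tfrac12\lambda^{1-\gamma},\ t\in I_0.
\end{equation}
In particular $(1-\chi_\lambda)v$ is negligible with all its $x$-derivatives.

\emph{The case $\eps=0$.} Suppose that no $M$ and $\lambda_0$ work. Then there is a sequence of triples $(\lambda,t_0,v_0)$, with $\lambda\to\infty$, along which $Z=\sup_{I_0\times\R}|v|$ grows faster than every power of $\lambda$. By the first case, $|I_0|\ge\lambda^{-2}$ along this sequence.

By Bernstein's inequality and \eqref{tail}, $|\partial_x^kv|\le C_k\lambda^{(1-\gamma)k}Z$. Using \eqref{ode} for the time derivatives, we see that $u/Z$ satisfies \eqref{band}. Its initial value is negligible, and so is $L(u/Z)$, by \eqref{err}. By Proposition \ref{short}, $u/Z$ is negligible. This is impossible, since $\sup|u/Z|=1$.
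\end{proof}

\subsection{Estimate in Gevrey norms}

Choose $\rho_0\le1/2$ such that $A(t)$, $B(t)$, $f(t)$ and $u_0$ are bounded in $\|\cdot\|_{2\rho_0}$, and put
\[
\rho(t)=\rho_0\,\esp^{-(2C_0+1)t}.
\]
We have $\|\Pi_{\lambda+k}u\|_{L^\infty}=\|\Pi_kv\|_{L^\infty}$ and $|\lambda+k|^{1/s}\le\lambda^{1/s}+\lambda^{1/s-1}|k|$. Apply \eqref{strip} and \eqref{three} with $\eps=2\rho(t)\lambda^{1/s-1}$, which is at most $\eps_1$. Summing over $k$, we get
\[
\|u(t)\|_{\rho(t)}+\|\partial_xu(t)\|_{\rho(t)}\le C\lambda^{M+2}\exp\big(\rho(t)(1+2C_0(t-t_0))\lambda^{1/s}\big).
\]
For $t\in I_0$ and $c=\rho(T)/2$,
\[
\rho(t)(1+2C_0(t-t_0))\le\rho(t_0)\esp^{-(t-t_0)}\le\rho(t_0)-c(t-t_0).
\]
Hence
\begin{equation}\label{gev}
\|u(t)\|_{\rho(t)}+\|\partial_xu(t)\|_{\rho(t)}\le C\lambda^{M+2}\,\esp^{-c(t-t_0)\lambda^{1/s}}\,\esp^{\rho(t_0)\lambda^{1/s}}.
\end{equation}

By the choice of $\rho_0$, the norms $\|A-A_\lambda\|_{\rho_0}$ and $\|B-B_\lambda\|_{\rho_0}$ are negligible, and $\|A_\lambda\|_{\rho_0}$ is bounded. We estimate the first two terms of \eqref{err} by \eqref{gev}. For the last term we use \eqref{tail} and $\lambda^{1/s-1}=o(\eps_1)$. This yields
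\begin{equation}\label{gev2}
\|Lu(t)\|_{\rho(t)}\le C\esp^{\rho(t_0)\lambda^{1/s}},\qquad t\in I_0.
\end{equation}

\subsection{Conclusion of the proof}

We now construct a parametrix and correct it by solving a Volterra equation, a scheme which goes back in this context to \cite{B2}.

Let $\|w\|_{\rho(t_0)}<\infty$. For $n\ge\lambda_0$, let $u_n$ be the function $u$ defined by \eqref{ode} with $\lambda=n$ and $v_0=\esp^{-\irm nx}\Pi_nw$. By linearity it satisfies \eqref{gev} and \eqref{gev2} with the additional factor $\|\Pi_nw\|_{L^\infty}$. For $n\le-\lambda_0$ we define $u_n$ in the same way after complex conjugation, which preserves $(Q_\sigma)$; the constants are chosen to work for both signs. For $|n|<\lambda_0$ we put $u_n=\Pi_nw$. For $t\ge t_0$ set
\[
\mathcal E(t,t_0)w=\sum_{n\in\Z}\chi\big(2|n|^\delta(t-t_0)\big)u_n(t),\qquad\mathcal R(t,t_0)w=L\,\mathcal E(t,t_0)w.
\]
Then $\mathcal E(t_0,t_0)w=w$.

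The derivative of the cut-off is $O(|n|^\delta)$, and it vanishes unless $t-t_0\ge|n|^{-\delta}/2$. For such $t$, \eqref{gev} provides the factor $\exp(-c|n|^{1/s-\delta}/2)$. Since $\delta<1/s$, this absorbs all powers of $|n|$. Together with \eqref{gev2} we obtain
\begin{equation}\label{vol}
\|\mathcal R(t,t_0)w\|_{\rho(t)}\le C\|w\|_{\rho(t_0)},\qquad0\le t_0\le t\le T.
\end{equation}
The estimates \eqref{gev} and \eqref{gev2} also hold with $\rho_0/2$ in place of $\rho_0$. Hence the series for $\mathcal Ew$, $\partial_t\mathcal Ew$, $\partial_x\mathcal Ew$ and $\mathcal Rw$ converge in $\|\cdot\|_{\rho(T)/2}$, uniformly in $t$, $t_0$ and $\|w\|_{\rho(t_0)}\le1$. Their terms are continuous in $(t,t_0)$.

We look for the solution of \eqref{CP} in the form
\[
u(t)=\mathcal E(t,0)u_0+\int_0^t\mathcal E(t,t')w(t')\,dt'.
\]
The equation $Lu=f$ becomes
\[
w(t)+\int_0^t\mathcal R(t,t')w(t')\,dt'=f(t)-\mathcal R(t,0)u_0.
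\]
By \eqref{vol}, the $k$-th term of the Neumann series is bounded by $C^{k+1}t^k/k!$ in $\|\cdot\|_{\rho(t)}$. So there is a solution $w$ which is bounded in $\|\cdot\|_{\rho(t)}$ and continuous in $\|\cdot\|_{\rho(T)/2}$. The corresponding $u$ belongs to $C^1([0,T];\G^s)$ and solves \eqref{CP}.

It remains to prove uniqueness. Let $u$ be a $C^1$ solution with $u_0=0$ and $f=0$, bounded together with its first derivatives. A function $z/\cosh x$ solves the transposed homogeneous equation if and only if
\begin{equation}\label{adj}
\partial_tz+A^\top\partial_xz+\big(\partial_xA^\top-B^\top-\tanh x\,A^\top\big)z=0.
\end{equation}
By (ii) and (iii) of Definition \ref{defQ}, the matrix $\Gamma A(t,x')\Gamma^{-1}$ is bounded for $|x'-x|\le\eps$. So \eqref{adj} satisfies \eqref{coef} and $(Q_\sigma)$, with $\Gamma^{-1}$ and $(V^\top)^{-1}$ in place of $\Gamma$ and $V$. Both properties are preserved when time is reversed.

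By the existence result, \eqref{adj} has a solution $z\in C^1([0,t_1];\G^s)$ with any prescribed compactly supported value $z(t_1)\in\G^s$, for any $t_1\in(0,T]$. The integral $\int u\cdot z/\cosh x\,dx$ is independent of $t$ and vanishes at $t=0$. Since $z(t_1)$ is arbitrary, $u(t_1)=0$. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{B1} M. D. Bronshtein, Smoothness of roots of polynomials depending on parameters, Sibirsk. Mat. Zh. 20 (1979), 493--501.

\bibitem{B2} M. D. Bronshtein, The Cauchy problem for hyperbolic operators with characteristics of variable multiplicity, Trudy Moskov. Mat. Obshch. 41 (1980), 83--99.

\bibitem{CJS} F. Colombini, E. Jannelli, S. Spagnolo, Well-posedness in the Gevrey classes of the Cauchy problem for a non-strictly hyperbolic equation with coefficients depending on time, Ann. Scuola Norm. Sup. Pisa (4) 10 (1983), 291--312.

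\bibitem{CK} F. Colombini, T. Kinoshita, On the Gevrey well posedness of the Cauchy problem for weakly hyperbolic equations of higher order, J. Differential Equations 186 (2002), 394--419.

\bibitem{CN1} F. Colombini, T. Nishitani, Two by two strongly hyperbolic systems and Gevrey classes, Ann. Univ. Ferrara Sez. VII 45 (1999), suppl., 79--108.

\bibitem{CN2} F. Colombini, T. Nishitani, Second order weakly hyperbolic operators with coefficients sum of powers of functions, Osaka J. Math. 44 (2007), 121--137.

\bibitem{CN3} F. Colombini, T. Nishitani, On the Cauchy problem for $D_t^2-D_x(b(t)a(x))D_x$, arXiv:1712.05253.

\bibitem{CNR} F. Colombini, T. Nishitani, J. Rauch, Weakly hyperbolic systems by symmetrization, Ann. Sc. Norm. Super. Pisa (5) 19 (2019), 217--251.

\bibitem{CO} F. Colombini, N. Orr\`u, Well-posedness in $C^\infty$ for some weakly hyperbolic equations, J. Math. Kyoto Univ. 39 (1999), 399--420.

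\bibitem{CS} F. Colombini, S. Spagnolo, An example of a weakly hyperbolic Cauchy problem not well posed in $C^\infty$, Acta Math. 148 (1982), 243--253.

\bibitem{DS1} P. D'Ancona, S. Spagnolo, On pseudosymmetric hyperbolic systems, Ann. Scuola Norm. Sup. Pisa (4) 25 (1997), 397--417.

\bibitem{DS2} P. D'Ancona, S. Spagnolo, Quasi-symmetrization of hyperbolic systems and propagation of the analytic regularity, Boll. Unione Mat. Ital. (8) 1-B (1998), 169--185.

\bibitem{DS3} P. D'Ancona, S. Spagnolo, A remark on uniformly symmetrizable systems, Adv. Math. 158 (2001), 18--25.

\bibitem{vdD} L. van den Dries, Tame Topology and O-minimal Structures, Cambridge University Press, 1998.

\bibitem{GJ} C. Garetto, C. J\"ah, Well-posedness of hyperbolic systems with multiplicities and smooth coefficients, arXiv:1603.03602.

\bibitem{GR1} C. Garetto, M. Ruzhansky, On the well-posedness of weakly hyperbolic equations with time-dependent coefficients, J. Differential Equations 253 (2012), 1317--1340.

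\bibitem{GR2} C. Garetto, M. Ruzhansky, Weakly hyperbolic equations with non-analytic coefficients and lower order terms, Math. Ann. 357 (2013), 401--440.

\bibitem{GS} C. Garetto, B. Sabitbek, $C^\infty$ well-posedness of higher order hyperbolic pseudo-differential equations with multiplicities, arXiv:2405.04927.

\bibitem{Ka} K. Kajitani, The Cauchy problem for uniformly diagonalizable hyperbolic systems in Gevrey classes, in: Hyperbolic Equations and Related Topics (Katata/Kyoto, 1984), Academic Press, 1986, 101--123.

\bibitem{Kh} A. G. Khovanskii, Fewnomials, American Mathematical Society, 1991.

\bibitem{KS} T. Kinoshita, S. Spagnolo, Hyperbolic equations with non-analytic coefficients, Math. Ann. 336 (2006), 551--569.

\bibitem{N1} T. Nishitani, A necessary and sufficient condition for the hyperbolicity of second order equations with two independent variables, J. Math. Kyoto Univ. 24 (1984), 91--104.

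\bibitem{N2} T. Nishitani, Hyperbolicity of two by two systems with two independent variables, Comm. Partial Differential Equations 23 (1998), 1061--1110.

\bibitem{N3} T. Nishitani, A note on the Cauchy problem for $-D_0^2+2x_1D_0D_2+D_1^2+x_1^3D_2^2+\sum_{j=0}^2b_jD_j$, arXiv:2208.07534.

\bibitem{NS} T. Nishitani, S. Spagnolo, On pseudosymmetric systems with one space variable, Ann. Scuola Norm. Sup. Pisa (4) 30 (2001), 661--679.

\bibitem{ST1} S. Spagnolo, G. Taglialatela, Homogeneous hyperbolic equations with coefficients depending on one space variable, J. Hyperbolic Differ. Equ. 4 (2007), 533--553.

\bibitem{ST2} S. Spagnolo, G. Taglialatela, The Cauchy problem for properly hyperbolic equations in one space variable, arXiv:2110.03767.

\bibitem{T} S. Tarama, Une note sur les syst\`emes hyperboliques uniform\'ement diagonalisables, Mem. Fac. Eng. Kyoto Univ. 56 (1994), no. 2.

\end{thebibliography}

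\end{document}
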